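\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Stieltjes--Wigert $\beta$ ensemble]{Uniform edge scaling limits for the general $\beta$ Stieltjes--Wigert random matrix ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stieltjes--Wigert ensemble is a gas of $N$ particles at inverse temperature $\beta$, with pair potential $-\log|\sinh((x-y)/2)|$, in a harmonic well whose strength is set by a parameter $0<q<1$. For $\beta=2$ its edge kernel is known to reduce to the Airy kernel if first $N\to\infty$ and then $q\to1$. We prove that for every $\beta>0$, and any dependence of $q$ on $N$, the extreme particles converge to the Airy$_\beta$ process if and only if $q\to1$. This comes from a coupling with the Gaussian $\beta$ ensemble whose error is $O(h^{1/3})$, where $h=\log(1/q)/(1-q^N)$. For $\beta=2$ we compute the term of order $h^{2/3}$ in the kernel, with a remainder $O(h^{4/3})$ uniform in both $N$ and $q$. At fixed $q$ we construct the edge process for all $\beta$, and prove the cubic tail predicted for its extreme particle.
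\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The basic model for the edge of a random spectrum is the Gaussian $\beta$ ensemble, with probability density function (PDF)
\begin{equation}\label{G}
p_N^{(G)}(y_1,\dots,y_N)\propto\prod_{l=1}^Ne^{-\beta Ny_l^2/4}\prod_{1\le j<k\le N}(y_j-y_k)^\beta,\qquad y_1>\dots>y_N .
\end{equation}
Its limiting density is $\rho_{\rm sc}(y)=\frac1{2\pi}\sqrt{(4-y^2)_+}$, where $t_+=\max(t,0)$. Put $Y_j=N^{2/3}(y_j-2)$. Ram\'irez, Rider and Vir\'ag \cite{RRV11} proved that for all $\beta>0$ and each fixed $k$
\begin{equation}\label{RRV}
(Y_1,\dots,Y_k)\to(\mathcal A_1,\dots,\mathcal A_k)\quad\text{in distribution as }N\to\infty .
\end{equation}
The limit is the Airy$_\beta$ process, and $\mathcal A_1$ has the (non-degenerate) Tracy--Widom $\beta$ law. For $\beta=2$ the process is determinantal with kernel
\[
K_{\Ai}(s,t)=\frac{\Ai(s)\Ai'(t)-\Ai'(s)\Ai(t)}{s-t}.
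\]

This paper concerns the hyperbolic deformation of (\ref{G}),
\begin{equation}\label{SW}
p_N^{(SW)}(x_1,\dots,x_N)\propto\prod_{l=1}^Ne^{-\beta x_l^2/4\e}\prod_{1\le j<k\le N}\Big(2\sinh\frac{x_j-x_k}2\Big)^\beta,\qquad x_1>\dots>x_N,
\end{equation}
where $\e>0$, and we write $q=e^{-\e}$. For $\beta=2$ it is determinantal, with a kernel $K_N$ built from the Stieltjes--Wigert polynomials. That case occurs for non-intersecting Brownian bridges, for positive definite matrices and in Chern--Simons theory. For general $\beta$, (\ref{SW}) is a Coulomb gas on a cylinder and the square of a ground state of Calogero--Sutherland type. See Forrester \cite[\S2]{Fo22} for these connections. Our coordinates are $2\pi/L$ times those of \cite{Fo22}, and $\e=2\pi^2/cL^2$.

The edge of (\ref{SW}) has been studied at $\beta=2$ in separate regimes. Baik and Suidan \cite{BS07} obtained the Airy kernel for $\e$ of order $N^{-2}$. For fixed $q$, the limit $N\to\infty$ gives instead a kernel involving Ramanujan's function \cite{Fo94}. Takahashi \cite{Ta14} and Forrester \cite[Prop.~1.3]{Fo22} showed that a subsequent limit $q\to1$ turns it into $K_{\Ai}$. Recently Li \cite[Prop.~5.1]{Li26} found the first correction in this iterated limit, with remainder $O(\e^{4/3})$.

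For general $\beta$, suitable multiples $u_j$ of $e^{x_j}$ form a log-gas on the half line with potential $(\log u)^2/(2N\e)$. If $N\e$ is fixed, this is the type of model addressed by the edge universality theorems of \cite{BEY14,BFG15,KRV16}. But those theorems concern a fixed potential. They do not reach $N\e\to\infty$, where the support becomes much longer than the range over which the interaction is logarithmic. The iterated limit of \cite{Fo22} is the extreme case of this regime.

We treat all $\beta$ and all regimes together. Define
\begin{equation}\label{par}
\lambda=N\e,\qquad r=\sqrt{1-q^N},\qquad h=\frac{\e}{r^2},\qquad a=\lambda+2\log(1+r),\qquad\sigma=rh^{2/3},
\end{equation}
and $X_j=(x_j-a)/\sigma$. Since $\max(\e,1/N)\le h\le\e+1/N$, we have $h\to0$ exactly when $N\to\infty$ and $q\to1$. Our main result, proved in Section \ref{s3}, is as follows.

\begin{proposition}\label{P1}
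Let $\beta>0$ and $\e_0>0$. For every $N\ge1$ and $0<\e\le\e_0$ there is a coupling of {\rm(\ref{G})} and {\rm(\ref{SW})} such that
\[
\E|X_j-Y_j|\le C_j\,h^{1/3}\qquad(j=1,\dots,N),
\]
where $C_j$ depends only on $j$, $\beta$ and $\e_0$.
\end{proposition}

\begin{corollary}\label{C1}
Let $\beta>0$, let $N\to\infty$, and let $q=q_N\in(0,1)$ be arbitrary. If $q_N\to1$, then $(X_1,\dots,X_k)\to(\mathcal A_1,\dots,\mathcal A_k)$ in distribution for every $k$. Conversely, if this convergence holds for every $k$ with $X_j$ replaced by $(x_j-A_N)/B_N$, for some $A_N\in\R$ and $B_N>0$, then $q_N\to1$.
\end{corollary}

At fixed $q$ we obtain a quantitative version of \cite[Prop.~1.3]{Fo22} for every $\beta$.

\begin{proposition}\label{P2}
Let $\beta>0$ and $\xi_j=x_j-N\e$. For fixed $q$ and $N\to\infty$, the finite dimensional distributions of $(\xi_j)$ converge to those of a sequence $(\xi_j^\infty)_{j\ge1}$. For $\e\le1$ this sequence can be coupled with the Airy$_\beta$ process so that
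\begin{equation}\label{iter}
\E\big|\e^{-2/3}(\xi_j^\infty-\log4)-\mathcal A_j\big|\le C_j\,\e^{1/3}\qquad(j\ge1),
\end{equation}
with $C_j$ depending only on $j$ and $\beta$. For each fixed $\e>0$, as $s\to\infty$,
\begin{equation}\label{tail}
\PP(\xi_1^\infty\le-s)=\exp\Big(-\frac{\beta s^3}{24\e^2}+O(s^2)\Big),
\end{equation}
and the same formula holds for the PDF of $\xi_1^\infty$ at $-s$.
\end{proposition}

For $\beta=2$, (\ref{tail}) is the behaviour predicted in \cite[\S4.2.2]{Fo22} from the one-dimensional Coulomb gas \cite{DKMSS17}. It was derived there only for a two-dimensional modification of the model. We prove it in the Appendix.

When $\beta=2$ the kernel itself can be expanded, again with no restriction on the relative size of $N$ and $1/\e$. This is done in Section \ref{s4}.

\begin{proposition}\label{P3}
Let $\beta=2$. As $h\to0$, uniformly in $N$ and $q$, and for $s,t$ in compact subsets of $\mathbb C$,
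\[
\sigma K_N(a+\sigma s,a+\sigma t)=K_{\Ai}(s,t)+h^{2/3}K^{(1)}(s,t)+O(h^{4/3}),
\]
where
\begin{align*}
K^{(1)}(s,t)={}&\frac{2+q^N}{60}\Big((s+t)\Ai'(s)\Ai'(t)-(s^2+st+t^2)\Ai(s)\Ai(t)\Big)\\
&+\frac{16-7q^N}{120}\Big(\Ai(s)\Ai'(t)+\Ai'(s)\Ai(t)\Big).
\end{align*}
\end{proposition}

Letting $N\to\infty$ at fixed $q$, and reflecting to the left edge, recovers \cite[Prop.~5.1]{Li26} and so also \cite[Prop.~1.3]{Fo22}. Letting $q\to1$ at fixed $N$ recovers the correction for the Gaussian unitary ensemble \cite{Ch06}; see \cite{LMZ26} for expansions in $N^{-2/3}$ for other unitary ensembles.

The proof of Proposition \ref{P1} uses three known ideas. One is a change of variables matching the two equilibrium densities \cite{Sh14,BFG15}. Another is to drive two diffusions of Dyson type by the same noise, so that their difference obeys a maximum principle \cite{BEYY16,LY17}. The third is the loop equation moment bound of \cite{BMP22}, which we need only for (\ref{G}). The new work lies in making the comparison independent of the length of the support. We show that the force left over by the change of variables grows at most logarithmically with the distance from the edge. We then dominate it by the linear force produced by a small change in $\e$.

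\section{Interpretations of the PDF (\ref{SW})}\label{s2}
Below, $C$ and $c$ denote positive constants that may depend on $\beta$ and on the order of a moment or derivative. Unless stated otherwise they do not depend on $N$ or $\e$. We write $A\asymp B$ for $cB\le A\le CB$, and
\[
\ell(t)=\log\big(2\sinh(t/2)\big)=t/2+\log(1-e^{-t}).
\]

\subsection{A chain of repelling oscillators}
Completing the square in (\ref{SW}) shows that the law $\mu$ of the variables $\xi_j=x_j-\lambda$ has PDF on $\R^N$ proportional to
\begin{equation}\label{chain}
\prod_{j=1}^Ne^{-\beta(\xi_j+(2j-1)\e)^2/4\e}\prod_{j<k}\big(1-e^{\xi_k-\xi_j}\big)_+^\beta .
\end{equation}
Both (\ref{G}) and (\ref{chain}) are log-concave, and hence so are their marginals \cite{BL76}. A tight family of log-concave laws on $\R$ has uniformly exponential tails, by Borell's lemma \cite{Bo74}. Thus (\ref{RRV}) gives
\begin{equation}\label{exp}
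\PP(|Y_j|>s)\le C_je^{-s/C_j}\qquad(s\ge0,\ N\ge j).
\end{equation}
Moreover (\ref{chain}) is a Gaussian times a log-concave function. The Brascamp--Lieb inequality \cite{BL76}, applied to $\mu$ and its exponential tilts, therefore gives for $w\in\R^N$
\begin{equation}\label{BL}
{\rm Var}(w\cdot\xi)\le2\e|w|^2/\beta,\qquad\E\,e^{w\cdot(\xi-\E\xi)}\le e^{\e|w|^2/\beta}.
\end{equation}

\begin{proposition}\label{mono}
Fix $\e$, and indicate the number of particles by a superscript. In the stochastic order on $\R^N$,
\[
\big(\xi^{(N+1)}_{j+1}+2\e\big)_{j\le N}\preceq\big(\xi_j^{(N)}\big)_{j\le N}\preceq\big(\xi_j^{(N+1)}\big)_{j\le N}.
\]
In particular, for every $N$, $\E(x_j-x_{j+1})\ge2\e$ for $1\le j<N$.
\end{proposition}

\begin{proof}
Each pair factor in (\ref{chain}) is a log-concave function of a difference, so the PDF $p$ satisfies $p(\xi\vee\xi')p(\xi\wedge\xi')\ge p(\xi)p(\xi')$. By the FKG inequality \cite{KR80}, bounded increasing functions then have non-negative covariance. Take (\ref{chain}) with $N+1$ particles. Integrating out $\xi_{N+1}$ gives the $N$ particle PDF times a bounded increasing function. Integrating out $\xi_1$, and adding $2\e$ to the other variables, gives the $N$ particle PDF times a bounded decreasing function. The two orderings follow.
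\end{proof}

\subsection{Stationary state of a diffusion}
The measure $\mu$ is stationary for a diffusion with a restoring force of strength $1/\e$ and a repulsion that decreases with distance. So an extra force moves the particles by at most $\e$ times its size, in the following sense.

\begin{proposition}\label{comp}
Let $\Phi:\R^N\to\R$ have Lipschitz gradient, and suppose $\Phi(\xi)-\theta|\xi|^2$ is bounded above for some $\theta<\beta/4\e$. Let $\nu$ be the probability measure proportional to $e^\Phi\mu$. There is a coupling of $\xi\sim\mu$ and $\eta\sim\nu$ such that, for both signs,
\begin{equation}\label{cmp}
\E\max_i\big(\pm(\eta_i-\xi_i)\big)_+\le\e\,\E\max_i\Big(\pm\frac2\beta\partial_i\Phi(\eta)\Big)_+ .
\end{equation}
\end{proposition}

\begin{proof}
We first regularise, so that collisions play no role for any $\beta$. For $0<\delta\le1$ let $\ell_\delta$ equal $\ell$ on $[\delta,\infty)$, continued to the left by its tangent line. It is concave, and $\ell_\delta'$ is bounded and Lipschitz. On $\R^N$ define probability measures
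\[
\mu_\delta\propto\exp\Big(-\frac\beta{4\e}\sum_i(\xi_i+\lambda)^2+\beta\sum_{i<j}\ell_\delta(\xi_i-\xi_j)\Big)d\xi,\qquad\nu_\delta\propto e^\Phi\mu_\delta .
\]
They are stationary for the equations
\[
d\xi=b(\xi)\,dt+\sqrt{4/\beta}\,dW,\qquad d\eta=\Big(b(\eta)+\frac2\beta\nabla\Phi(\eta)\Big)dt+\sqrt{4/\beta}\,dW,
\]
where $b$ is the Lipschitz vector field
\[
b_i(\xi)=-\frac{\xi_i+\lambda}\e+2\sum_{j>i}\ell_\delta'(\xi_i-\xi_j)-2\sum_{j<i}\ell_\delta'(\xi_j-\xi_i).
\]
Start both in their stationary laws and use the same Brownian motion $W$. Then $\eta-\xi$ is continuously differentiable in $t$. Let $M=\max_i(\eta_i-\xi_i)$. At an index $i$ attaining the maximum, $\eta_i-\eta_j\ge\xi_i-\xi_j$ for all $j$. As $\ell_\delta'$ is non-increasing, $b_i(\eta)-b_i(\xi)\le-M/\e$. So $M'\le-M/\e+\frac2\beta\max_i\partial_i\Phi(\eta)$ for almost every $t$, and
\[
\E M(t)_+\le e^{-t/\e}\,\E M(0)_++\e\int\max_i\Big(\frac2\beta\partial_i\Phi\Big)_+d\nu_\delta .
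\]
The same argument applies to $\max_i(\xi_i-\eta_i)$. By Fatou's lemma, any weak limit point of $(\xi(t),\eta(t))$ as $t\to\infty$ is a coupling of $\mu_\delta$ and $\nu_\delta$ satisfying (\ref{cmp}).

As $\delta\downarrow0$, $\ell_\delta$ decreases to $\ell$ on $(0,\infty)$ and to $-\infty$ elsewhere. By dominated convergence $\mu_\delta\to\mu$, $\nu_\delta\to\nu$, and the right hand side of (\ref{cmp}) converges. A further weak limit point is the required coupling.
\end{proof}

\subsection{The Gaussian ensemble in a new coordinate}
From (\ref{par}), $\cosh(a/2)=e^{\lambda/2}$ and $\tanh(a/2)=r$. Put $\Lambda=Nh=\lambda/r^2\ge1$. Considering $\lambda\le1$ and $\lambda\ge1$ separately gives
\begin{equation}\label{sizes}
\Lambda\asymp1+\lambda,\qquad a\asymp r\Lambda,\qquad\min(a,1)\asymp r .
\end{equation}
Define $Q(x)=\big(\operatorname{arccosh}(1+D(x))\big)^2$, where
\begin{equation}\label{D}
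D(x)=\frac{\cosh(x/2)}{\cosh(a/2)}-1=\frac{(1-e^{-(x+a)/2})(e^{(x-a)/2}-1)}{1+e^{-a}}.
\end{equation}
The function $Q$ is even and analytic for $|{\rm Im}\,x|<\pi$. On the real line it is negative for $|x|<a$ and positive for $|x|>a$. The equilibrium density is known to be $\rho(x)=\sqrt{(-Q(x))_+}/\pi\e$ \cite{Ma04}, \cite[\S3.2]{Fo22}. What we need is that $\int\rho=N$ and, for real $x$,
\begin{equation}\label{eq}
{\rm PV}\!\int\coth\frac{x-t}2\,\rho(t)\,dt=\frac1\e\Big(x-2\sgn(x)\sqrt{Q(x)_+}\Big).
\end{equation}

To check this, put $v=e^{-x}$ and consider
\[
\lambda-2\log\frac{1+v+\sqrt{(1+v)^2-4e^\lambda v}}2,
\]
with the root equal to $1$ at $v=0$. This is analytic on the sphere cut along $[e^{-a},e^a]$, with values $\pm\lambda$ at $v=0,\infty$. It equals $x-2\sgn(x)\sqrt{Q(x)}$ for real $|x|>a$, and $x\mp2i\sqrt{-Q(x)}$ at $x\pm i0$ for $|x|<a$. The function $\e\int\coth\frac{x-t}2\rho(t)dt$ has the same jump, and values $\pm\e\int\rho$ at $v=0,\infty$. The difference is a constant equal to its own negative, which proves both claims.

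Now define an odd increasing bijection $\vp$ of $\R$ by
\begin{equation}\label{phi}
\lambda\int_0^{\vp(x)}\sqrt{|y^2-4|}\,dy=2\int_0^x\sqrt{|Q(t)|}\,dt .
\end{equation}
Since $\int\rho=N$, we have $\vp(a)=2$, and $\vp$ carries $\rho(x)dx$ to $N\rho_{\rm sc}(y)dy$.

\begin{proposition}\label{map}
The map $\vp$ is smooth, with $r\vp'(a)=\Lambda^{-2/3}$ and $r\vp'\ge c/\Lambda$. For $x,t\in\R$ and $m\ge1$,
\begin{equation}\label{reg}
|\vp^{(m)}(x)|\le Cr^{1-m}\vp'(x),\qquad\vp'(x)\le C\big(1+|x-t|/r\big)^{2/3}\vp'(t).
\end{equation}
\end{proposition}

\begin{proof}
As $\vp'$ is even, it suffices to take $x,t\ge0$. Write $x=a+ru$, $v=\vp(x)-2$, $V(u)=r^{-2}Q(x)$ and $V_0(v)=v+v^2/4$. Then (\ref{phi}) reads
\begin{equation}\label{uv}
\Lambda\int_0^v\sqrt{|V_0|}=\int_0^u\sqrt{|V|}.
\end{equation}
Throughout $|{\rm Im}\,x|<\pi$ we have ${\rm Re}\,D>-1$, and so $|Q|^{1/2}\asymp\log(1+|D|^{1/2})$. By (\ref{sizes}) and (\ref{D}), $|D|\asymp r^2\min(|u|,1)$ for $-a/r\le u\le1$, and $D\asymp\min(ru,1)(e^{ru/2}-1)$ for $u\ge1$. Hence
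\[
\sqrt{|V(u)|}\asymp\min(|u|,1)^{1/2}\quad(-a/r\le u\le1),\qquad\sqrt{V(u)}\asymp u\quad(u\ge1).
\]
The moduli of the two sides of (\ref{uv}) are therefore comparable to $\Lambda|v|\sqrt{|V_0(v)|}\asymp\Lambda|v|^{3/2}(1+|v|)^{1/2}$ and to $|u|\sqrt{|V(u)|}$. Comparing with the derivative of (\ref{uv}) gives $r\vp'(x)\asymp|v/u|$ for $u\ne0$. Solving for $|v|$, and using $a/r\le C\Lambda$,
\begin{equation}\label{prof}
r\Lambda^{2/3}\vp'(x)\asymp\begin{cases}(1+|u|)^{-1/3},&-a/r\le u<0,\\ \min(1+u,\Lambda^{1/2})^{1/3},&u>0.\end{cases}
\end{equation}
Once smoothness is known, this gives the lower bound on $\vp'$ and the second bound in (\ref{reg}).

On the complex disc $|u|\le1$, $V$ is uniformly bounded, with $V(0)=0$ and $V'(0)=1$. So near $0$ we have $\int_0^u\sqrt{|V|}=\frac23\sgn(u)|H(u)|^{3/2}$, where $H(u)=u+O(u^2)$ is analytic and uniformly bounded on a fixed disc. Let $H_0$ be obtained from $V_0$ in the same way. Then (\ref{uv}) says $v=H_0^{-1}(\Lambda^{-2/3}H(u))$. As $\Lambda\ge1$, this gives the value of $\vp'(a)$, together with smoothness and the first bound in (\ref{reg}), on a fixed interval $|u|\le u_0$.

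For $|u|\ge u_0$, both factors in the numerator of (\ref{D}) have modulus at least $cr$. Hence $|D(x+\zeta)|\le C|D(x)|$ for complex $|\zeta|\le r$, and likewise for $Q$. Cauchy's estimate gives $|Q^{(m)}(x)|\le Cr^{-m}|Q(x)|$. The functions $A_\pm=r\vp'/(\vp\mp2)$ satisfy $|A_-|\le|A_+|\le C/u_0$, and differentiating (\ref{phi}) shows
\[
\frac{r\vp''}{\vp'}=\frac{rQ'}{2Q}-\frac{A_++A_-}2,\qquad rA_\pm'=A_\pm\frac{r\vp''}{\vp'}-A_\pm^2 .
\]
By induction all $u$-derivatives of $r\vp''/\vp'$ are bounded, which completes the proof.
\end{proof}

Integrating the second bound in (\ref{reg}) gives
\begin{equation}\label{sep}
|\vp(x)-\vp(t)|\ge c\,\vp'(x)\,|x-t|\,\big(1+|x-t|/r\big)^{-2/3}.
\end{equation}
Let $y$ have PDF (\ref{G}), and put $z_j=\vp^{-1}(y_j)=a+ru_j$ and $v_j=\Lambda^{2/3}(y_j-2)=h^{2/3}Y_j$. By (\ref{sep}) at $x=a$, $|v_j|\ge c\min(|u_j|,|u_j|^{1/3})$. Together with Taylor's formula for $|u_j|\le1$, this gives $|u_j-v_j|\le C(v_j^2+|v_j|^3)$. So by (\ref{exp})
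\begin{equation}\label{lin}
\E|z_j-a-\sigma Y_j|\le C_j\,r\,(h^{4/3}+h^2).
\end{equation}

The PDF of $z$ is proportional to $e^{\Phi_0}p_N^{(SW)}$, where
\[
\Phi_0(z)=\beta\sum_{i<j}\log\frac{\vp(z_i)-\vp(z_j)}{2\sinh((z_i-z_j)/2)}+\sum_i\Big(\log\vp'(z_i)-\frac{\beta N}4\vp(z_i)^2+\frac{\beta z_i^2}{4\e}\Big)
\]
is smooth on all of $\R^N$. Introduce
\[
g(x,t)=\frac{2\vp'(x)}{\vp(x)-\vp(t)}-\coth\frac{x-t}2,\qquad g(x,x)=\frac{\vp''(x)}{\vp'(x)}.
\]
Recall that $2\,{\rm PV}\!\int\rho_{\rm sc}(t)(y-t)^{-1}dt=y-\sgn(y)\sqrt{(y^2-4)_+}$. When this is combined with (\ref{eq}), the square roots cancel by (\ref{phi}), leaving $\int g(x,t)\rho(t)dt=N\vp(x)\vp'(x)-x/\e$ for all real $x$. Consequently $\frac2\beta\partial_i\Phi_0(z)=R(z_i)$, where
\begin{equation}\label{R}
R(x)=\sum_{j=1}^Ng(x,z_j)-\int g(x,t)\rho(t)\,dt+\Big(\frac2\beta-1\Big)\frac{\vp''(x)}{\vp'(x)}.
\end{equation}
In words, the transformed Gaussian ensemble is the gas (\ref{SW}) subject to the residual force $R$.

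\begin{proposition}\label{gb}
For $m,n\ge0$ we have $|\partial_x^m\partial_t^ng|\le Cr^{-1-m-n}$. In particular $\nabla\Phi_0$ is bounded and Lipschitz for each $N,\e$. If $n\ge1$ and $|x-t|\ge r$, then
\[
|\partial_x^m\partial_t^ng|\le Cr^{1-m-n}B(x,t),\qquad B(x,t):=\frac{\vp'(x)\vp'(t)}{(\vp(x)-\vp(t))^2}+\frac1{(x-t)^2},
\]
and $|\partial_t\log B|\le C/r$. Furthermore
\begin{equation}\label{Bint}
r\int_{|t-x|\ge Mr}B(x,t)\,dt\le CM^{-1/3}\qquad(M\ge1).
\end{equation}
\end{proposition}

\begin{proof}
For $|x-t|\le r\le1$ apply (\ref{reg}) to
\[
g(x,t)=2\partial_x\log\int_0^1\vp'(t+\theta(x-t))\,d\theta+\Big(\frac2{x-t}-\coth\frac{x-t}2\Big).
\]
For $|x-t|\ge r$, (\ref{sep}) gives $|\vp(x)-\vp(t)|\ge cr\max(\vp'(x),\vp'(t))$. So both terms in the definition of $g$ are $O(1/r)$, their $t$-derivatives are $O(B)$, and by (\ref{reg}) each further derivative costs a factor $C/r$. The same applies to the derivative of $B$. Finally, the left hand side of (\ref{Bint}) is at most $2/M+\sum_\pm r\vp'(x)/|\vp(x\pm Mr)-\vp(x)|$, and (\ref{sep}) applies.
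\end{proof}

\section{Proof of Proposition \ref{P1} and its consequences}\label{s3}
\subsection{Linear statistics of the Gaussian ensemble}
Let $\omega=\sum_j\delta_{y_j}-N\rho_{\rm sc}(y)dy$, a signed measure of total mass zero. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $1\le p<\infty$.

\begin{proposition}\label{stat}
Let $f$ be smooth, with $f'$ supported in an interval of length $d$ contained in $[2-d',2+d']$. Then
\[
\Big\|\int f\,d\omega\Big\|_p\le C\log(2+d'/d)\;d\int|f''(y)|\,dy .
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} For $\zeta=t+i\eta$ with $\eta>0$, let $S=\frac1N\sum_j(y_j-\zeta)^{-1}$ and $m=\int\rho_{\rm sc}(y)(y-\zeta)^{-1}dy$. We claim
\begin{equation}\label{LL}
\|{\rm Im}(S-m)\|_p\le C/(N\eta).
\end{equation}
The argument is that of \cite{BMP22}, arranged so as to cover the whole upper half plane. Put $\tilde m=-\zeta-m$ and $T=S^2+\zeta S+1=(S-m)(S-\tilde m)$. For an integer $k\ge1$ and $F=T^{k-1}\overline T^{\,k}$, integration by parts in the symmetrised form of (\ref{G}) gives the loop equation
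\[
\E[TF]=\frac{1-2/\beta}N\,\E[F\,\partial_\zeta S]+\frac2{\beta N^2}\,\E\sum_j\frac{\partial F/\partial y_j}{y_j-\zeta}.
\]
Let $\Delta$ be the smaller and $\Gamma$ the larger of $|S-m|$ and $|S-\tilde m|$. Since ${\rm Im}(S-\tilde m)\ge{\rm Im}\,S+{\rm Im}\,m$, we have $|{\rm Im}(S-m)|\le\Delta$ and ${\rm Im}\,S\le\Gamma$. Also $|T|=\Delta\Gamma$, $|2S+\zeta|\le2\Gamma$ and $\frac1N\sum_j|y_j-\zeta|^{-2}={\rm Im}\,S/\eta$. The loop equation thus gives
\[
\E[\Gamma^{2k}\Delta^{2k}]\le C\,\E\Big[\Gamma^{2k}\Big(\frac{\Delta^{2k-1}}{N\eta}+\frac{\Delta^{2k-2}}{(N\eta)^2}\Big)\Big].
\]
By Young's inequality, $\E[\Gamma^{2k}\Delta^{2k}]\le C(N\eta)^{-2k}\E\Gamma^{2k}$. Now $\Gamma\asymp\Delta+|m-\tilde m|$, and two increasing functions of $\Delta$ have non-negative covariance. So $\E[\Gamma^{2k}\Delta^{2k}]\ge c\,\E\Gamma^{2k}\,\E\Delta^{2k}$, and (\ref{LL}) follows.

\emph{Step 2.} The number of $y_j$ within $\eta$ of $2$ is at most $2N\eta\,{\rm Im}\,S(2+i\eta)$. By (\ref{LL}) and ${\rm Im}\,m(2+i\eta)\le C\sqrt\eta$, it has $L^{2p}$ norm at most $C(1+N\eta^{3/2})$. For $\mathcal N=\#\{j:y_j>2\}$ we have
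\[
\mathcal N\le\sum_{n\ge1}\mathbf 1_{\{Y_1>n-1\}}\,\#\{j:|Y_j|\le n\}.
\]
H\"older's inequality and (\ref{exp}) then give $\|\mathcal N\|_p\le C$.

\emph{Step 3.} Put $A=d\int|f''|$. We may assume that $f$ vanishes to the left of the support of $f'$, so that $|f|\le\int|f'|\le A$. Let $\tilde f$ be $f$ multiplied by a smooth cutoff falling from $1$ to $0$ across $[2+d',2+2d']$. Then $|\int(f-\tilde f)d\omega|\le A\mathcal N$, and since $d\le2d'$,
\[
\int|\tilde f''|\le CA/d,\qquad\int|\tilde f'|\le CA,\qquad\int|\tilde f|\le CAd'.
\]
Let $\mathcal P_\eta(t)=\eta/(\pi(t^2+\eta^2))$. Taking Fourier transforms shows $\tilde f=-4\int_0^\infty\eta\,\mathcal P_\eta*\mathcal P_\eta*\tilde f''\,d\eta$. By (\ref{LL}), $\|\mathcal P_\eta*\omega(t)\|_p\le C/\eta$ for all $t$. Minkowski's inequality now gives
\[
\Big\|\int\tilde f\,d\omega\Big\|_p\le C\int_0^\infty\!\!\int_\R|\mathcal P_\eta*\tilde f''|\,dt\,d\eta\le CA\int_0^\infty\min\Big(\frac1d,\frac1\eta,\frac{d'}{\eta^2}\Big)d\eta,
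\]
where we have moved zero, one or two derivatives onto $\mathcal P_\eta$. The last integral is at most $C\log(2+d'/d)$.
\end{proof}

\subsection{The residual force}
\begin{proposition}\label{force}
For $k\in\mathbb Z$ let $I_k=a+r[k,k+1]$ and $R_k=r\sup_{x\in I_k}|R(x)|$. Then, for all $N$ and $\e$,
\[
\|R_k\|_p\le C\log(2+|k|).
\]
\end{proposition}

\begin{proof}
The last term of (\ref{R}) contributes $O(1)$ by (\ref{reg}). The rest is $\tilde R(x)=\int g(x,\vp^{-1}(y))\,d\omega(y)$. Since $\sup_{I_k}|\tilde R|\le\int_{I_k}(|\tilde R|/r+|\tilde R'|)$, it is enough to bound $\|r^{1+m}\tilde R^{(m)}(x)\|_p$ for fixed $x\in I_k$ and $m=0,1$.

Take a smooth partition of unity $\chi_l(t)=\chi((t-a)/r-l)$, $l\in\mathbb Z$, with $\chi_l$ supported in $J_l=a+r[l-1,l+1]$. Define $f_l$, up to a constant, by
\[
\frac d{dt}f_l(\vp(t))=r^{1+m}\chi_l(t)\,\partial_x^m\partial_tg(x,t).
\]
As $\omega$ has compact support and mass zero, $r^{1+m}\tilde R^{(m)}(x)=\sum_l\int f_l\,d\omega$. By (\ref{reg}), the interval $\vp(J_l)$ has length $d\asymp r\vp'(a+rl)$ and lies within distance $C(2+|l|)^{5/3}d$ of $2$. Also by (\ref{reg}),
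\[
d\int|f_l''|\le Cw_l,\qquad w_l:=\max_{n=1,2}\,\sup_{t\in J_l}r^{1+m+n}|\partial_x^m\partial_t^ng(x,t)|.
\]
Proposition \ref{gb} shows that $w_l\le C$, and that $w_l\le Cr\int_{J_l}B(x,t)dt$ when $|l-k|\ge3$. By (\ref{Bint}), $\sum_{|l-k|\ge M}w_l\le C(1+M)^{-1/3}$ for $M\ge0$. Proposition \ref{stat}, and summation over dyadic ranges of $|l-k|$, give
\[
\|r^{1+m}\tilde R^{(m)}(x)\|_p\le C\sum_lw_l\log(2+|l|)\le C\log(2+|k|).\qedhere
\]
\end{proof}

This already controls all the particles on the global scale.

\begin{corollary}\label{glob}
For all $N$ and $\e$ there is a coupling of {\rm(\ref{G})} and {\rm(\ref{SW})} such that, for every $\delta>0$,
\[
\frac1a\,\E\max_j|x_j-\vp^{-1}(y_j)|\le C_\delta\frac{(1+\lambda)^\delta}N .
\]
\end{corollary}

\begin{proof}
Proposition \ref{comp}, with $\Phi$ the translate of $\Phi_0$, bounds the expectation by $2\e\,\E\max_j|R(z_j)|$. Summing $p$-th powers with $p>\max(2,1/\delta)$ shows that $\sup_kR_k(1+|k|)^{-\delta}$ is bounded in $L^2$. Since $r\vp'\ge c/\Lambda$ and $a\asymp r\Lambda$, we have $\max_j|u_j|\le C\Lambda(1+\max_j|y_j|)$. The moments of $\max_j|y_j|$ are bounded, by (\ref{exp}) and symmetry. The Cauchy--Schwarz inequality gives the bound $C_\delta\Lambda^\delta\e/r$, and $\e/r\asymp a/N$.
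\end{proof}

\subsection{Proof of Proposition \ref{P1}}
The factor $(1+\lambda)^\delta$ in Corollary \ref{glob} diverges as $N\to\infty$ at fixed $q$. It comes from particles far from the edge, and we remove it by varying $\e$. In this subsection constants may depend on $\e_0$.

Note that $h\le1+\e_0$, and define
\[
\kappa=\frac1{2(1+\e_0)r^2},\qquad\frac1{\e_\pm}=\frac1\e\mp\kappa .
\]
Then $\e\kappa\le1/2$, and $\e_\pm/\e=1+O(h)$ lies in $[2/3,2]$. A label $\pm$ indicates a quantity formed with $\e_\pm$ in place of $\e$, and the same $N$. By concavity of $1-e^{-\lambda}$, the ratio $r_\pm^2/r^2$ lies between $1$ and $\e_\pm/\e$. So $r_\pm/r$ and $\sigma_\pm/\sigma$ are both $1+O(h)$ and comparable to $1$. For $\eta_j^\pm=z_j^\pm-\lambda_\pm$, (\ref{lin}) and (\ref{exp}) therefore give
\begin{equation}\label{eta}
\E\big|\eta_j^\pm-2\log(1+r)-\sigma Y_j\big|\le C_j\,rh .
\end{equation}

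Since $(\xi+N\e)^2/\e=\xi^2/\e+2N\xi+N^2\e$, the measure $\mu_\pm$ is proportional to $e^{\pm\beta\kappa|\xi|^2/4}\mu$. Hence the law of $\eta^\pm$ is proportional to $e^{\Phi_\pm}\mu$, where
\[
\frac2\beta\partial_i\Phi_\pm(\eta^\pm)=R_\pm(z_i^\pm)\pm\kappa\eta_i^\pm .
\]
By Proposition \ref{gb} and $\e\kappa\le1/2$, the function $\Phi_\pm$ satisfies the hypotheses of Proposition \ref{comp}. Next,
\[
\eta_i^\pm=2\log(1+r_\pm)+r_\pm u_i^\pm\le r_\pm\big(2+2(u_1^\pm)_+-|u_i^\pm|\big).
\]
As $\kappa\asymp r^{-2}$, it follows that for either sign
\[
r\max_i\Big(\pm\frac2\beta\partial_i\Phi_\pm(\eta^\pm)\Big)_+\le C\big(1+(u_1^\pm)_+\big)+\sum_{k\in\mathbb Z}\big(CR_k^\pm-c|k|\big)_+ .
\]
The first term has bounded mean by (\ref{lin}) and (\ref{exp}). For $k\ne0$ the summand is at most $C(R_k^\pm)^3/k^2$, so the sum has bounded mean by Proposition \ref{force}. Proposition \ref{comp} now supplies two couplings, in which respectively
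\begin{equation}\label{two}
\E\max_i(\eta_i^+-\xi_i)_+\le Crh,\qquad\E\max_i(\xi_i-\eta_i^-)_+\le Crh .
\end{equation}
Here we have used $\e/r=rh$.

Work in the second coupling. It couples $x$ with $y$, since $\eta^-$ is a bijective function of $y$. From the first we keep only the inequality $\E\xi_j\ge\E\eta_j^+-Crh$. Using $|t|=2t_+-t$, then (\ref{two}) and (\ref{eta}),
\[
\E|\xi_j-\eta_j^-|=2\,\E(\xi_j-\eta_j^-)_++\E\eta_j^--\E\xi_j\le Crh+\E\eta_j^--\E\eta_j^+\le C_j\,rh .
\]
By (\ref{eta}) again, $\E|x_j-a-\sigma Y_j|\le C_jrh$. Dividing by $\sigma=rh^{2/3}$ completes the proof. \qed

\subsection{Scaling limits}
\begin{proof}[Proof of Corollary \ref{C1}]
If $q_N\to1$ then $h\to0$, and the convergence follows from Proposition \ref{P1} and (\ref{RRV}).

For the converse we first bound $\E\mathcal A_j$ from below. Let $1\le s\le N^{2/3}$. Apply Proposition \ref{stat} to $f(y)=\chi(N^{2/3}(y-2)/s)$, where $\chi$ is a fixed smooth step rising from $0$ to $1$ across $[-1,-1/2]$. This gives $\|\int fd\omega\|_2\le C$, while $N\int f\rho_{\rm sc}\ge cs^{3/2}$. On the event $Y_j\le-s$ we have $\sum_if(y_i)\le j$. So $\PP(Y_j\le-s)\le Cs^{-3}$ whenever $cs^{3/2}\ge2j$. Letting $N\to\infty$ and integrating over $s$ gives $\E\mathcal A_j\ge-Cj^{2/3}$.

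Now assume the convergence of $(x_j-A_N)/B_N$. These variables have log-concave laws, so their moments converge too. Since ${\rm Var}\,\mathcal A_1>0$, (\ref{BL}) forces $B_N\le C\sqrt\e$ for large $N$. Proposition \ref{mono} then gives
\[
\E\mathcal A_1-\E\mathcal A_j\ge\limsup_{N\to\infty}\frac{2\e(j-1)}{B_N}\ge c\,(j-1)\limsup_{N\to\infty}\sqrt\e .
\]
The left hand side is $O(j^{2/3})$ as $j\to\infty$, so $\e\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}, apart from the tail]
Fix $\e$. By Proposition \ref{P1} and (\ref{exp}), the laws of $(\xi_1,\dots,\xi_k)$ are tight. By Proposition \ref{mono}, the mean of any bounded continuous increasing function of this vector is monotone in $N$. Such functions determine a law, so the laws converge.

As $N\to\infty$ we have $h\to\e$, $\sigma\to\e^{2/3}$ and $a-\lambda\to\log4$. Take a weak limit point in $\R^{\mathbb N}\times\R^{\mathbb N}$ of the couplings of Proposition \ref{P1}, with $\e_0=1$. Then (\ref{iter}) follows from (\ref{RRV}) and Fatou's lemma.
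\end{proof}

\begin{remark}
1.~The only facts about the Airy$_\beta$ process used above are (\ref{RRV}) and the non-degeneracy of $\mathcal A_1$. For rational $\beta$, a different route to edge universality is the characterisation by loop equations in \cite{BH26}.\\
2.~We do not claim that the exponent $1/3$ in Proposition \ref{P1} is optimal. For $\beta=2$, Proposition \ref{P3} shows that the kernel converges at the faster rate $h^{2/3}$, and no faster in this scaling.
\end{remark}

\section{The correlation kernel for $\beta=2$}\label{s4}
\subsection{An integral form of the kernel}
Let $m_j=(N+1)/2-j$, and let $\mathcal E_N$ be the span of $e^{m_1x},\dots,e^{m_Nx}$. For $\beta=2$, the Vandermonde identity shows that $K_N$ is the kernel of the orthogonal projection of $L^2(\R)$ onto $e^{-x^2/4\e}\mathcal E_N$. Define
\[
T(w)=\prod_{j=1}^N2\sinh\frac{w-\e m_j}2,\qquad\Pi=\prod_{j=1}^N2\sinh\frac{\e j}2,\qquad P(x)=\frac1{i\sqrt{2\pi\e}}\int e^{(w-x)^2/2\e}\,T(w)\,dw,
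\]
the integral being taken upwards along any vertical line. The function $P$ is a Stieltjes--Wigert polynomial in symmetrised exponential form. Gaussian integral representations of this kind are known; see e.g.~\cite{IZ16}. The Christoffel--Darboux formula takes the following form.

\begin{proposition}
We have
\begin{equation}\label{CD}
K_N(x,y)=\frac{e^{\lambda/4-(x^2+y^2)/4\e}}{\sqrt{2\pi\e}\;\Pi}\;\frac{P(x-\frac\e2)P(y+\frac\e2)-P(x+\frac\e2)P(y-\frac\e2)}{2\sinh((x-y)/2)}.
\end{equation}
\end{proposition}

\begin{proof}
The transform defining $P$ sends $e^{mw}$ to $e^{mx-\e m^2/2}$. So $P\in\mathcal E_{N+1}$, its leading term is $e^{Nx/2-\e N^2/8}$, and
\begin{equation}\label{orth}
\int_\R P(y+b)\,e^{my-y^2/2\e}\,dy=\sqrt{2\pi\e}\;e^{\e m^2/2}\,T(\e m+b).
\end{equation}
Hence the two independent functions $P(y\pm\e/2)$ span the orthogonal complement of $\mathcal E_{N-1}$ in $\mathcal E_{N+1}$, for the weight $e^{-y^2/2\e}$. By the reproducing property, $\sinh\frac{x-y}2\,e^{(x^2+y^2)/4\e}K_N(x,y)$ lies in this complement in each variable. It is antisymmetric, so (\ref{CD}) holds up to a constant factor.

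The coefficient of $e^{m_1x}$ in the second fraction of (\ref{CD}) is
\[
e^{y/2-\e N^2/8}\big(e^{-\lambda/4}P(y+\e/2)-e^{\lambda/4}P(y-\e/2)\big).
\]
By (\ref{orth}), its integral against $e^{m_1y-y^2/2\e}$ is $\sqrt{2\pi\e}\,e^{-\lambda/4}\Pi$. Since $K_N$ reproduces $e^{m_1x-x^2/4\e}$, the constant is as stated.
\end{proof}

Put $\tau=h^{1/3}$, so that $\sigma=r\tau^2$ and $\e=r^2\tau^3$. With $v=\tau\zeta$ define
\[
F(\zeta)=e^{(r^2v^2-arv)/2\e}\,\frac{T(a/2+rv)}{T(a/2)},\qquad\psi(s)=\frac{e^{\tau s^2/4}}{2\pi i}\int_{1-i\infty}^{1+i\infty}F(\zeta)e^{-s\zeta}\,d\zeta .
\]
For $x=a+\sigma s$, the substitution $w=a/2+r\tau\zeta$ gives
\[
e^{-x^2/4\e}P(x)=\sqrt{2\pi/\e}\;r\tau\,e^{-a^2/8\e}\,T(a/2)\,\psi(s).
\]
Let $\psi_\pm(s)=e^{\e/16\pm\sigma s/4}\psi(s\pm r\tau/2)$, and put $U=(\psi_++\psi_-)/2$ and $V=(\psi_+-\psi_-)/(r\tau)$. Then (\ref{CD}) becomes the exact identity
\begin{equation}\label{UV}
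\sigma K_N(a+\sigma s,a+\sigma t)=M\,\frac{U(s)V(t)-V(s)U(t)}{(2/\sigma)\sinh(\sigma(s-t)/2)},\qquad M=\sqrt{\frac{2\pi}\e}\;r\,e^{\lambda/4-a^2/4\e}\,\frac{T(a/2)^2}\Pi .
\end{equation}

\subsection{Proof of Proposition \ref{P3}}
All estimates below are uniform in $0<r<1$. Write $b_\pm=(a\pm\lambda)/2$, so that $e^{-b_+}=1-r$ and $e^{b_-}=1+r$. The points $a/2-\e m_j$ are the midpoints of a division of $[b_-,b_+]$ into intervals of length $\e$, and $b_-\ge r\log2$.

\subsubsection{The constant}
From the definition of $\ell$,
\[
\ell(b_+)-\ell(b_-)=a/2,\qquad\ell(b_+)+\ell(b_-)=\ell(\lambda)=\lambda/2+2\log r,
\]
and also $\ell'(b_+)-\ell'(b_-)=-1$ and $\ell'(\lambda)=r^{-2}-1/2$. It follows that
\[
2\int_{b_-}^{b_+}\ell-\int_0^\lambda\ell=\frac{a^2}4,
\]
since both sides vanish as $\lambda\to0$ and they have the same $\lambda$-derivative. The midpoint Euler--Maclaurin formula, whose remainder here is $O(\e^3\int_{b_-}^\infty|\ell^{(4)}|)=O(\e^3/r^3)$, gives
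\[
\log T(a/2)=\frac1\e\int_{b_-}^{b_+}\ell+\frac\e{24}+O(h^3).
\]
Stirling's formula, together with the trapezoidal Euler--Maclaurin formula for the smooth even function $\ell(t)-\log t$, gives
\[
\log\Pi=\frac1\e\int_0^\lambda\ell+\frac12\ell(\lambda)+\frac12\log\frac{2\pi}\e+\frac\e{12}\ell'(\lambda)+O(h^3).
\]
Therefore
\begin{equation}\label{M}
\log M=-2kh+O(h^3),\qquad k:=\frac1{24}-\frac{r^2}{16}.
\end{equation}

\subsubsection{The contour integral}
Let $|v|\le1/4$. The sum $\e(\log T)'(a/2+rv)$ is a midpoint approximation to $\ell(b_++rv)-\ell(b_-+rv)$, with error $O(\e^2/r^2)$. Hence
\[
\frac d{d\zeta}\log F=\frac1{r\tau^2}\log\frac{r+e^{rv}-1}{r+1-e^{-rv}}+O(\tau^4)=\frac1{\tau^2}\cdot\frac2r\operatorname{artanh}\frac{\cosh rv-1}{r+\sinh rv}+O(\tau^4).
\]
The function multiplying $1/\tau^2$ is analytic and uniformly bounded for $|v|\le1/3$. Expanding it and integrating from $\zeta=0$, we find for $|\zeta|\le1/(4\tau)$
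\begin{equation}\label{logF}
\log F=\frac{\zeta^3}3-\frac{\tau\zeta^4}4+\Big(1+\frac{r^2}{12}\Big)\frac{\tau^2\zeta^5}5-\Big(1+\frac{r^2}4\Big)\frac{\tau^3\zeta^6}6+O\big(\tau^4(1+|\zeta|^7)\big).
\end{equation}
To control the whole contour, note that for $u>0$ and real $y$
\[
|\sinh((u+iy)/2)|^2=\sinh^2(u/2)+\sin^2(y/2)\le\sinh^2(u/2)\,e^{-y^2\ell''(u)}.
\]
Applying this to each factor of $T$ gives $|F(1+iy)|\le F(1)\exp(-\frac12y^2(\log F)''(1))$. By (\ref{logF}) and Cauchy's estimate, $(\log F)''(1)=2+O(\tau)$. So $|F(1+iy)|\le Ce^{-y^2/2}$ for all real $y$, once $\tau$ is small.

For bounded complex $s$, the part $|y|>\tau^{-1/4}$ of the integral defining $\psi$ is thus smaller than any power of $\tau$. On the remaining part we expand $Fe^{-\zeta^3/3}$ through order $\tau^3$, with error $O(\tau^4|\zeta|^{16})$. This error is integrable against $|e^{\zeta^3/3-s\zeta}|\le Ce^{-y^2/2}$. After the contour is extended again, a term $\zeta^n$ contributes $(-1)^nA^{(n)}$, where $A=\Ai(s)$. The derivatives that occur are
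\begin{gather*}
A^{(4)}=s^2A+2A',\qquad A^{(5)}=4sA+s^2A',\qquad A^{(6)}=(s^3+4)A+6sA',\\
A^{(8)}=(s^4+28s)A+12s^2A',\qquad A^{(9)}=(16s^3+28)A+(s^4+52s)A',\\
A^{(12)}=(s^6+260s^3+280)A+(30s^4+600s)A'.
\end{gather*}
Put $\gamma=(3-r^2)/60$ and $\delta=(9-8r^2)/120$. Multiplying by $e^{\tau s^2/4}$ and collecting terms gives
\[
\psi=A-\frac\tau2A'+\tau^2\big(\delta sA+\gamma s^2A'\big)+\tau^3\Big(\Big(\frac{1-12r^2}{240}-\frac{\gamma s^3}2\Big)A+\frac{\delta s}2A'\Big)+O(\tau^4).
\]
This holds uniformly on compact subsets of $\mathbb C$, and so may be differentiated.

\subsubsection{The kernel}
Let $\mathcal D=\partial_s+\tau s/2$. Taylor expansion of $e^{\tau s^2/4}\psi(s)$ shows that $\psi_\pm=\sum_{n\ge0}(\pm r\tau/2)^n\mathcal D^n\psi/n!$. Hence
\[
U=\psi+\frac{r^2\tau^2}8\mathcal D^2\psi+O(\tau^4),\qquad V=\mathcal D\psi+\frac{r^2\tau^2}{24}\mathcal D^3\psi+O(\tau^4).
\]
With $\alpha=(9+7r^2)/120$, and $k$ as in (\ref{M}), substitution gives
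\begin{align*}
U+\tfrac\tau2V&=(1+k\tau^3)\Big(A+\tau^2\big(\alpha sA+\gamma s^2A'\big)\Big)+O(\tau^4),\\
V&=(1+k\tau^3)\Big(A'+\tau^2\big(\gamma(s^3+\tfrac32)A-\alpha sA'\big)\Big)+O(\tau^4).
\end{align*}
Replacing $U$ by $U+\frac\tau2V$ does not change (\ref{UV}), and $M(1+k\tau^3)^2=1+O(\tau^6)$ by (\ref{M}). Since $\gamma=(2+q^N)/60$ and $\alpha=(16-7q^N)/120$, we obtain
\[
M\big(U(s)V(t)-V(s)U(t)\big)=(s-t)\big(K_{\Ai}(s,t)+\tau^2K^{(1)}(s,t)\big)+O(\tau^4).
\]
The remainder is entire and vanishes at $s=t$. By Cauchy's estimate it is still $O(\tau^4)$ after division by $s-t$. The denominator in (\ref{UV}) is $(s-t)(1+O(\tau^4))$, and the proposition follows. \qed

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
Here we prove (\ref{tail}). Constants may now depend on $\e$, but not on $N$ or $s$. Put
\[
w_j=(s-(2j-1)\e)_+,\qquad\text{so that}\qquad\frac\beta{4\e}|w|^2=\frac{\beta s^3}{24\e^2}+O(s^2).
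\]
We bound $\PP(\xi_1\le-s)$ from both sides, for $N$ sufficiently large in terms of $s$. By Proposition \ref{mono}, $d_j=\E\xi_j+(2j-1)\e$ is non-increasing in $j$. Reflection symmetry of (\ref{SW}) gives $d_{N+1-j}=-d_j$, so $d_j\ge0$ for $j\le N/2$. Also $d_j\le d_1\le C$, by Proposition \ref{P1} and (\ref{exp}).

For the upper bound, note that $\xi_1\le-s$ implies $\xi_j-\E\xi_j\le-w_j$ whenever $w_j>0$, and so $w\cdot(\xi-\E\xi)\le-|w|^2$. Markov's inequality and (\ref{BL}), with the vector $-\beta w/2\e$, give
\begin{equation}\label{up}
\PP(\xi_1\le-s)\le e^{-\beta|w|^2/4\e}.
\end{equation}

For the lower bound, (\ref{BL}) and $d_l\le C$ give $\E e^{\xi_l}\le Ce^{-2\e l}$. We can therefore choose $k=s/2\e+O(1)$ so that the event
\[
\Omega=\Big\{\sum_{l>k}e^{\xi_l+s+1}\le\frac12\Big\}
\]
has probability at least $1/2$. On $\Omega$ we have $\prod_{l>k}(1-e^{\xi_l-t})\ge1/2$ for every $t\ge-s-1$.

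Condition on $(\xi_l)_{l>k}$. By (\ref{chain}), the conditional PDF of $(\xi_1,\dots,\xi_k)$ is a product of normalised Gaussians and of pair factors bounded by $1$, divided by a normalisation which is therefore at most $1$. Consider the box on which $-s-\xi_j\in[(j-\frac12)/k,\,j/k]$ for each $j\le k$. It has volume $(2k)^{-k}$, and on it the Gaussian factors have product $\exp(-\beta|w|^2/4\e+O(s^2))$. On this box and on $\Omega$, the pair factors have product at least
\[
2^{-\beta k}\prod_{1\le i<j\le k}\Big(\frac{j-i}{4k}\Big)^\beta\ge e^{-Ck^2},
\]
where we have used $k!\ge(k/e)^k$. Hence
\begin{equation}\label{low}
\PP(\xi_1\le-s)\ge e^{-\beta|w|^2/4\e-Cs^2}.
\end{equation}
Letting $N\to\infty$ in (\ref{up}) and (\ref{low}) proves (\ref{tail}).

Finally, the law of $\xi_1^\infty$ is a weak limit of log-concave laws, and by (\ref{tail}) it is not a point mass. So it has a log-concave PDF $p$ \cite{Bo74}, which is non-decreasing on some left half line. With $E(s)=\PP(\xi_1^\infty\le-s)$, we then have for large $s$
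\[
\frac{E(s)-E(2s)}s\le p(-s)\le E(s-1).
\]
Thus $p(-s)$ also has the form (\ref{tail}), and the proof of Proposition \ref{P2} is complete. For $\beta=2$, in the coordinates of \cite{Fo22} with $c=1/2$, the exponent is $-Ls^3/24\pi+O(s^2)$, as predicted there.

\end{document}
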